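\documentclass[twoside, 10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PBT}{\mathrm{PBT}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title{The diagonal of the associahedra via tree-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

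\begin{abstract}
We give a short and self-contained proof of the theorem of Masuda, Thomas, Tonks and Vallette that the Loday realizations of the associahedra form a cellular operad with a compatible diagonal, whose image is given by the magical formula. The formula follows from a comparison of partial sums of coordinates. It identifies each associahedron with a space of functions from the unit interval to planar binary trees. There, composition is pointwise grafting and the diagonal cuts the interval in two, so the operad axioms are inherited from trees.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives elementary proofs of the two theorems of Masuda--Thomas--Tonks--Vallette \cite{MTTV}: the Loday realizations $K_n$ of the associahedra carry an operad structure compatible with a cellular diagonal (Theorem~\ref{thm:operad}), and the cells of this diagonal are given by the \emph{magical formula} (Theorem~\ref{thm:magic}). We obtain the same maps as they do, and we assume none of their results.

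\bigskip

The associahedra govern products which are associative up to homotopy \cite{Stasheff}, and a diagonal compatible with their operad structure yields a tensor product of $A_\infty$-algebras. On cellular chains, such diagonals were constructed by Saneblidze--Umble \cite{SU04} and Markl--Shnider \cite{MS}; the two agree by \cite{SU22}. The lift to convex polytopes is the subject of \cite{MTTV}.

\bigskip

The proof given there has three parts. The diagonal is built from the theory of fiber polytopes \cite{BS}. The operad is built from transition maps between realizations of different weights; this takes a comparison of normal fans, an induction on the dimension and a case analysis for continuity. The magical formula comes last, by one induction over products of associahedra and another along the Tamari order. The method was extended to other polytopes in \cite{LA, LAM, DLPS}. In particular, Laplante-Anfossi \cite{LA} describes the cells $F\times G$ of the diagonal of any polytope by normal cones, and shows that the condition $\tp F\leq \bt G$ is always necessary, though not sufficient in general.

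\bigskip

We proceed in the opposite order, with two short arguments. First, we check on the defining inequalities that every point is the midpoint of exactly one pair of points whose faces satisfy $\tp F\leq \bt G$ (Lemma~\ref{lem:key}). This constructs the diagonal and computes its image at once. Second, we iterate this splitting. After $k$ steps, at most $n$ of the $2^k$ resulting points fail to be vertices. So a point $x\in K_n$ is the average of a function $\gamma^x$ with values in binary trees (Proposition~\ref{prop:integration}), and one can set
\[
x\circ_i y=\int_0^1 M\big(\gamma^x(u)\circ_i \gamma^y(u)\big)\, du\ ,
\]
where $M(t)$ is the vertex labelled by the tree $t$. The operad axioms are then those of grafting, and compatibility with the diagonal says that grafting commutes with restriction to a half-interval. No fiber polytopes, normal fans or induction on the dimension are used. Weights and transition maps play no role in the construction of the operad; we include them to recover the statements of \cite{MTTV} in full. We do not revisit the parts of that paper which concern arbitrary polytopes.

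\bigskip

Several ingredients are borrowed. From \cite{MTTV} come the definition of the diagonal, the dimension bound on its cells, and the idea of iterating it and averaging (their Proposition~7). Point~(1) of Lemma~\ref{lem:key} extends their Proposition~8 from one leaf to a block of leaves. Bracket vectors are due to Huang--Tamari \cite{HT}, and the obstruction in Lemma~\ref{lem:key} is close to the ``flawed pairs'' of Fang--Fusy--Nadeau \cite{FFN}. The use of partial sums is suggested by the known fact that polytopes cut out by differences of coordinates are distributive lattices, see \cite{FK}. The metric on our function spaces goes back to Hartman--Mycielski \cite{HM}, and step functions serve as points of geometric realizations in \cite{Drinfeld}.

\subsection*{Layout}
Section~\ref{sec:setup} proves the known facts about trees and Loday realizations that we need, and states the problem. Section~\ref{sec:diagonal} treats the diagonal and Section~\ref{sec:operad} the operad. The magical formula is read off in Section~\ref{sec:magic}.

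\subsection*{Conventions}
Operads are nonsymmetric and given by partial compositions \cite{LV}. Polytopes are convex and faces are nonempty, except that complexes tacitly contain the empty face \cite{Ziegler}. For integers $i\leq j$, we write $[i,j]=\{i,\ldots,j\}$. Vectors are compared entrywise, and $e_1,e_2,\ldots$ is the standard basis.

\section{The associahedra and the problem of the diagonal}\label{sec:setup}

\subsection{Planar trees and bracket vectors}
We consider planar rooted trees whose vertices have at least two inputs, with leaves numbered $1,\ldots,n$ from left to right. A \emph{bracket} of a tree is the set of leaves above one of its edges. Thus a tree amounts to a family of pairwise nested or disjoint intervals which includes $[1,n]$ and all the singletons. The \emph{children} of a bracket are the maximal brackets strictly inside it. At most $n-1$ brackets are not singletons, with equality exactly for the binary trees, whose set is denoted by $\PBT_n$.

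A tree \emph{refines} $F$ if it has all the brackets of $F$. Replacing every vertex of $F$ by a left comb, respectively a right comb, gives binary refinements $\bt F$ and $\tp F$. We write $F\circ_i F'$ for the grafting of $F'$ on the $i$-th leaf of $F$; it makes trees, and binary trees, into operads. The \emph{Tamari order} on $\PBT_n$ is generated by the rotations $(AB)C< A(BC)$, which trade a bracket $A\cup B$ for $B\cup C$. For two trees with $n$ leaves, we write
\[
F\preceq G \quad\text{when}\quad \tp F\leq \bt G\ .
\]

\begin{definition}[Bracket vectors]
For a tree $F$ and $1<a\leq n$, we set
\begin{align*}
r^-_F(a)&\coloneqq\max\{j \mid [a,j] \text{ is a bracket of } F\}\ ,\\
r^+_F(a)&\coloneqq\min\{j \mid [i,j] \text{ is a bracket of } F \text{ with } i<a\leq j\}\ .
\end{align*}
\end{definition}

The smallest bracket containing $a-1$ and $a$ ends at $r^+_F(a)$, and $[a,r^-_F(a)]$ is one of its children. So $r^-_F\leq r^+_F$, and for a binary tree $t$ both vectors have a common value $r_t$.

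\begin{lemma}\label{lem:trees}\leavevmode
\begin{enumerate}
\item \emph{(Huang--Tamari \cite{HT})} Binary trees satisfy $s\leq t$ if and only if $r_s\leq r_t$.
\item We have $F\preceq G$ if and only if $r^+_F\leq r^-_G$. If $F'$ refines $F$, then $\bt F\leq \bt F'\leq \tp F'\leq \tp F$.
\item Let $F,G$ have $m$ leaves and let $F',G'$ have $n$ leaves. Then $F\circ_i F'\preceq G\circ_i G'$ if and only if $F\preceq G$ and $F'\preceq G'$.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item A rotation changes only the entry at the first leaf of $B$, which rises from the last leaf of $B$ to that of $C$. Conversely, suppose that $r_s\leq r_t$ and $s\neq t$, and put $r_s(1)=r_t(1)=n$. The vector $r$ determines the tree recursively, since the right child of $[1,n]$ starts at the least $a>1$ with $r(a)=n$. So there is a least $a$ with $b\coloneqq r_s(a)<r_t(a)$. In $s$, the bracket $B=[a,b]$ is the right child of some $A\cup B=[a',b]$. As the brackets of $t$ are nested or disjoint,
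\[
k\leq l\leq r_t(k)\ \Longrightarrow\ r_t(l)\leq r_t(k)\ .
\]
If $A\cup B$ were $[1,n]$ or a right child, we would get $r_t(a')=r_s(a')=b$, whence $r_t(a)\leq b$, which is false. So it is a left child. Its sibling $C=[b+1,c]$ satisfies $c=r_s(b+1)\leq r_t(b+1)\leq r_t(a)$. Rotating gives $s'>s$ with $r_{s'}\leq r_t$, and repeating this leads to $t$.

\item Refining a tree can only raise $r^-$ and lower $r^+$. Every bracket of $\bt F$ is an initial segment of a bracket of $F$, so $r_{\bt F}=r^-_F$. Every interval $[a,r^+_F(a)]$ is a bracket of $\tp F$, so $r_{\tp F}=r^+_F$. Now apply Point~(1).

\item For $i<a<i+n$, we have $r^\pm_{F\circ_i F'}(a)=r^\pm_{F'}(a-i+1)+i-1$. The remaining entries are those of $r^\pm_F$, in order, with every value $j\geq i$ raised by $n-1$. Both changes of values are strictly increasing, so Point~(2) applies. \qedhere
\end{enumerate}
\end{proof}

\subsection{Loday realizations}
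Fix a \emph{weight} $\omega\in\mathbb{Z}_{>0}^n$. The $k$-th vertex of a binary tree $t$ is the one where the leaves $k$ and $k+1$ meet. If its inputs carry the brackets $[i,k]$ and $[k+1,j]$, we put
\[
M_\omega(t)_k\coloneqq(\omega_i+\cdots+\omega_k)(\omega_{k+1}+\cdots+\omega_j)\ .
\]

\begin{definition}[Loday realization \cite{Loday, MTTV}]
The polytope $K_\omega\subset\RR^{n-1}$ is the convex hull of the points $M_\omega(t)$, for $t\in\PBT_n$. For $\omega=(1,\ldots,1)$, we write $K_n$ and $M(t)$.
\end{definition}

For $n\leq 2$, this is a point. We shall use the partial sums and constants
\[
p_k(x)\coloneqq x_1+\cdots+x_{k-1}\quad (1\leq k\leq n)\ ,\qquad c_{ij}\coloneqq\sum_{i\leq a<b\leq j}\omega_a\omega_b\ .
\]
The next description and its proof are standard, see \cite{Loday} and \cite[Proposition~1]{MTTV}.

\begin{proposition}\label{prop:Loday}
The polytope $K_\omega$ is defined by the inequalities $p_j(x)-p_i(x)\geq c_{ij}$, for $i\leq j$, with equality for $[i,j]=[1,n]$. The intervals $[i,j]$ which are tight at a point $x$ are the brackets of a tree $T(x)$, the \emph{type} of $x$. Every tree is a type, and $M_\omega(t)$ is the only point of binary type $t$.
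\end{proposition}

\begin{proof}
These conditions define a bounded set $P$, since the $x_k$ are positive with fixed sum. If $i<k\leq j<l$, then
\[
c_{ij}+c_{kl}<c_{il}+c_{kj}\qquad\text{and}\qquad (p_j-p_i)+(p_l-p_k)=(p_l-p_i)+(p_j-p_k)\ .
\]
So $[i,j]$ and $[k,l]$ are never both tight, and every point of $P$ has a type.

The number $M_\omega(t)_k$ is the sum of the $\omega_a\omega_b$ over the pairs of leaves meeting at the $k$-th vertex. Any two leaves of $[i,j]$ meet at one of the vertices $i,\ldots,j-1$, and no other pair does if $[i,j]$ is a bracket. Hence $M_\omega(t)$ lies in $P$ and has type $t$. Conversely, a point $x\in P$ of type $t$ satisfies $x_k=c_{ij}-c_{ik}-c_{k+1,j}=M_\omega(t)_k$, where $[i,k]$ and $[k+1,j]$ are the inputs of the $k$-th vertex. At a vertex of $P$, at least $n-1$ non-singleton intervals are tight, so the type is binary. Thus $P=K_\omega$. Finally, the midpoint of $M_\omega(\bt F)$ and $M_\omega(\tp F)$ has type $F$.
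\end{proof}

We may therefore identify faces with trees: the face $F$ consists of the points whose type refines $F$, and $T(x)$ is the smallest face containing $x$. Since the one-vertex tree is a type, $\dim K_\omega=n-2$ for $n\geq 2$.

An \emph{orientation vector} is a vector $v$ with $v_1>\cdots>v_{n-1}$. On $K_\omega$, we have
\begin{equation}\label{eq:height}
\ang{x,v}=\text{constant}+\sum_{1<k<n}(v_{k-1}-v_k)\,p_k(x)\ .
\end{equation}
A rotation with $B=[a,b]$ adds a positive multiple of $e_{a-1}-e_b$ to $M_\omega(t)$, so it increases $\ang{-,v}$. By Point~(2) of Lemma~\ref{lem:trees}, the trees $\bt F$ and $\tp F$ are thus the lowest and highest vertices of the face $F$, as in \cite{MTTV}.

\subsection{The problem}
Following \cite{MTTV}, a map of polytopes $f: P\to Q$ is a \emph{morphism in $\Poly$} if it is a homeomorphism onto the union $|\D|$ of a subcomplex $\D$ of faces of $Q$, and the preimages of the members of $\D$ form a polytopal subdivision of $P$. Operads in $\Poly$ are taken with respect to the cartesian product.

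\begin{problem}[\cite{MTTV}]
Find an operad structure in $\Poly$ on $\{K_n\}_{n\geq 1}$ which acts on faces by grafting, and diagonals $\triangle_n: K_n\to K_n\times K_n$ forming a morphism of operads in $\Poly$.
\end{problem}

\section{The diagonal of the Loday realizations}\label{sec:diagonal}

\subsection{Pairs with a given midpoint}

\begin{lemma}\label{lem:key}
Let $x,y\in K_\omega$ have types $F$ and $G$.
\begin{enumerate}
\item If $F\not\preceq G$, there are $1<a\leq b<n$ and $\varepsilon>0$ such that $x-\varepsilon e$ and $y+\varepsilon e$ lie in $K_\omega$, where $e=e_{a-1}-e_b$.
\item If $F\preceq G$ and $x',y'\in K_\omega$ satisfy $x'+y'=x+y$, then $p_k(x)\leq p_k(x')$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the criterion $r^+_F\leq r^-_G$ of Lemma~\ref{lem:trees}.
\begin{enumerate}
\item Choose $a$ with $b\coloneqq r^-_G(a)<r^+_F(a)$. Then $p_k(e)$ equals $1$ for $k\in[a,b]$ and $0$ otherwise; in particular $p_n(e)=0$. Subtracting $\varepsilon e$ lowers $p_j-p_i$ only if $i<a\leq j\leq b$. Such an interval is not a bracket of $F$, because $r^+_F(a)>b$. Adding $\varepsilon e$ lowers $p_j-p_i$ only if $a\leq i\leq b<j$. Such an interval is not a bracket of $G$, because it would have to contain $[a,b]$, which is the longest bracket of $G$ starting at $a$. So all the inequalities survive for small $\varepsilon$.

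\item Put $d_k\coloneqq p_k(x)-p_k(x')=p_k(y')-p_k(y)$. Comparing the equalities at $x$ and $y$ with the inequalities at $x'$ and $y'$, we get
\[
d_i\geq d_j\ \text{ for every bracket $[i,j]$ of $F$}\ ,\qquad
d_i\leq d_j\ \text{ for every bracket $[i,j]$ of $G$}\ .
\]
Suppose that $d_b>0$ for some $b$, and take $b$ maximal. Let $[a,b]$ be the longest bracket of $F$ ending at $b$. Then $d_a\geq d_b>0$, so $a>1$. A bracket of $F$ containing $a-1$ and $a$ strictly contains $[a,b]$, so it ends after $b$. Hence $j\coloneqq r^-_G(a)\geq r^+_F(a)>b$. But $[a,j]$ is a bracket of $G$, so $d_j\geq d_a>0$. This contradicts the choice of $b$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:midpoint}
Every $z\in K_\omega$ is the midpoint of exactly one pair $(x,y)\in K_\omega\times K_\omega$ with $T(x)\preceq T(y)$. For any orientation vector $v$, the points $x$ and $y$ are the unique minimizer and the unique maximizer of $\ang{-,v}$ on $K_\omega\cap(2z-K_\omega)$.
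\end{proposition}

\begin{proof}
Let $x$ be a minimizer and let $y=2z-x$. Since $\ang{e_{a-1}-e_b,v}>0$, Point~(1) of Lemma~\ref{lem:key} forces $T(x)\preceq T(y)$. By Point~(2), the first components of two such pairs have the same partial sums, so the pair is unique, and so is the minimizer. The reflection in $z$ exchanges minimizers and maximizers.
\end{proof}

\begin{definition}[Diagonal]
We set $\triangle_\omega(z)\coloneqq(x,y)$, and we write $\triangle_n$ when $\omega=(1,\ldots,1)$.
\end{definition}

By the second assertion of Proposition~\ref{prop:midpoint}, this is the diagonal of \cite{MTTV}. Formula~\eqref{eq:height} explains why it does not depend on $v$: the point $x$ minimizes all the partial sums at once.

\subsection{Cellular properties}

\begin{proposition}\label{prop:cellular}\leavevmode
\begin{enumerate}
\item The map $\triangle_\omega$ is a morphism in $\Poly$, whose image is the union of the faces $F\times G$ with $F\preceq G$.
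\item If $\triangle_\omega(z)=(x,y)$, then $x$ and $y$ lie in the face $T(z)$, and $\dim T(x)+\dim T(y)\leq\dim T(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}\leavevmode
\begin{enumerate}
\item The relation $F\preceq G$ passes to refinements, by Point~(2) of Lemma~\ref{lem:trees}. So these faces form a subcomplex $\D$, and $|\D|=\{(x,y)\mid T(x)\preceq T(y)\}$. By Proposition~\ref{prop:midpoint}, the midpoint map $\beta:|\D|\to K_\omega$ is a continuous bijection between compact sets, so its inverse $\triangle_\omega$ is a homeomorphism. Being affine and injective on $|\D|$, the map $\beta$ carries $\D$ to a polytopal subdivision of $K_\omega$.
\item A face containing the midpoint of $x$ and $y$ contains both points. So $\beta$ embeds $T(x)\times T(y)$ affinely into $T(z)$. \qedhere
\end{enumerate}
\end{proof}

In particular, $\triangle_\omega$ is cellular and sends a vertex $z$ to $(z,z)$. It is homotopic to the usual diagonal along straight lines.

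\section{Operad structure by integration}\label{sec:operad}

\subsection{Tree-valued functions}
We consider measurable functions $\gamma:[0,1)\to\PBT_n$, up to null sets. The distance between two of them is the measure of the set where they differ. They form a topological operad under pointwise grafting,
\[
(\gamma\circ_i\delta)(u)\coloneqq\gamma(u)\circ_i\delta(u)\ .
\]
Indeed, the axioms hold for each $u$, and $\circ_i$ preserves distances in each variable. The \emph{type} $T(\gamma)$ is the tree made of the intervals which are brackets of $\gamma(u)$ for almost all $u$.

We index dyadic intervals by finite words $w$ in $0$ and $1$: the empty word gives $I_\emptyset=[0,1)$, and $I_{w0}$, $I_{w1}$ are the left and right halves of $I_w$. Let $\gamma_w$ be the restriction of $\gamma$ to $I_w$, rescaled to $[0,1)$.

\begin{definition}[Admissible function]
A function $\gamma$ is \emph{admissible} if $T(\gamma_{w0})\preceq T(\gamma_{w1})$ for every word $w$. We denote by $\X_n$ the space of admissible functions with values in $\PBT_n$.
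\end{definition}

\begin{lemma}\label{lem:suboperad}
We have $T(\gamma\circ_i\delta)=T(\gamma)\circ_i T(\delta)$, and $\gamma\circ_i\delta$ is admissible if and only if both $\gamma$ and $\delta$ are. Hence the spaces $\X_n$ form a topological operad, and $\gamma\mapsto(\gamma_0,\gamma_1)$ is a morphism of operads $\X\to\X\times\X$.
\end{lemma}

\begin{proof}
The brackets of $s\circ_i t$ are those of $s$ and those of $t$, renumbered in a way which depends only on $i$ and the arities. This gives the formula for types. The rest follows from the identity $(\gamma\circ_i\delta)_w=\gamma_w\circ_i\delta_w$, from Point~(3) of Lemma~\ref{lem:trees}, and from the fact that the halves of an admissible function are admissible.
\end{proof}

\subsection{Points as functions}

\begin{proposition}\label{prop:integration}
For every weight $\omega$ of length $n$, the average
\[
\mu_\omega(\gamma)\coloneqq\int_0^1 M_\omega(\gamma(u))\,du
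\]
defines a type-preserving homeomorphism $\X_n\to K_\omega$, and
\begin{equation}\label{eq:halves}
\triangle_\omega\big(\mu_\omega(\gamma)\big)=\big(\mu_\omega(\gamma_0),\,\mu_\omega(\gamma_1)\big)\qquad\text{for all }\gamma\in\X_n\ .
\end{equation}
\end{proposition}

\begin{proof}
Write $\mu=\mu_\omega$. An inequality is tight at an average if and only if it is tight almost everywhere, so $T(\mu(\gamma))=T(\gamma)$ for any function $\gamma$. Since $\mu(\gamma)$ is the midpoint of $\mu(\gamma_0)$ and $\mu(\gamma_1)$, Proposition~\ref{prop:midpoint} gives \eqref{eq:halves}.

\smallskip
\emph{Surjectivity.} For $z\in K_\omega$, put $z_\emptyset\coloneqq z$ and $(z_{w0},z_{w1})\coloneqq\triangle_\omega(z_w)$. Point~(2) of Proposition~\ref{prop:cellular} gives
\[
\sum_{|w|=k}\dim T(z_w)\leq\dim K_\omega\leq n\ ,
\]
so at most $n$ of these $2^k$ points are not vertices. Moreover, $z_{w0}=z_{w1}=z_w$ when $z_w$ is a vertex. The rule
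\begin{equation}\label{eq:rule}
\gamma^z\coloneqq t\ \text{ on } I_w\quad\text{whenever } z_w=M_\omega(t)
\end{equation}
is therefore consistent, and it defines $\gamma^z$ almost everywhere. Let $f^z_k$ be the step function equal to $z_w$ on $I_w$, for $|w|=k$. It agrees with $M_\omega\circ\gamma^z$ outside at most $n$ of these intervals, so
\begin{equation}\label{eq:estimate}
\big\|f^z_k-M_\omega\circ\gamma^z\big\|_{L^1}\leq n\,2^{-k}\diam K_\omega\ .
\end{equation}
For any word $w$ and any $k\geq|w|$, the mean of $f^z_k$ on $I_w$ is $z_w$. In the limit, $\mu(\gamma^z_w)=z_w$. Thus $\mu(\gamma^z)=z$, and $\gamma^z$ is admissible because $T(z_{w0})\preceq T(z_{w1})$.

\smallskip
\emph{Injectivity.} Let $\gamma\in\X_n$ and $z=\mu(\gamma)$. Iterating \eqref{eq:halves} gives $\mu(\gamma_w)=z_w$ for all $w$. If $z_w=M_\omega(t)$, then $\gamma_w$ has type $t$, which means that $\gamma=t$ almost everywhere on $I_w$. Hence $\gamma=\gamma^z$.

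\smallskip
\emph{Continuity.} As $M_\omega$ is injective on a finite set, $\gamma\mapsto M_\omega\circ\gamma$ is a bi-Lipschitz embedding into $L^1$. So $\mu$ is continuous. Each map $z\mapsto f^z_k\in L^1$ is continuous, because $\triangle_\omega$ is, and the estimate \eqref{eq:estimate} is uniform in $z$. So $z\mapsto\gamma^z$ is continuous.
\end{proof}

\begin{example}
On the segment $K_3$, with vertices $s<t$, the point $(1-\lambda)M(s)+\lambda M(t)$ corresponds to the function equal to $s$ on $[0,1-\lambda)$ and to $t$ afterwards. In the pentagon $K_4$, the point $(\frac32,3,\frac32)$ corresponds to the function with values $((12)3)4$, $(12)(34)$, $(12)(34)$, $1(2(34))$ on the four quarters of $[0,1)$.
\end{example}

\subsection{The operad}
We write $\mu$ for $\mu_{(1,\ldots,1)}$, in any arity.

\begin{definition}[Partial compositions]\label{def:composition}
For $x\in K_m$, $y\in K_n$ and $1\leq i\leq m$, we set
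\[
x\circ_i y\coloneqq\mu(\gamma^x\circ_i\gamma^y)\in K_{m+n-1}\ .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{MTTV}}]\label{thm:operad}\leavevmode
\begin{enumerate}
\item The maps $\circ_i$ make $\{K_n\}_{n\geq1}$ into an operad in $\Poly$, and they act on faces by grafting.
\item The diagonals $\triangle_n:K_n\to K_n\times K_n$ define a morphism of operads in $\Poly$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:integration}, the homeomorphisms $\mu$ carry pointwise grafting to $\circ_i$ and the map $\gamma\mapsto(\gamma_0,\gamma_1)$ to $\triangle_n$. By Lemma~\ref{lem:suboperad}, we therefore have a topological operad and a morphism of operads, and $T(x\circ_i y)=T(x)\circ_i T(y)$.

The diagonals are morphisms in $\Poly$ by Proposition~\ref{prop:cellular}; it remains to check this for $\circ_i$. A binary tree with $m+n-1$ leaves has the bracket $[i,i+n-1]$ if and only if it is of the form $s\circ_i t$ with $s\in\PBT_m$ and $t\in\PBT_n$, and then $s$ and $t$ are unique. By Lemma~\ref{lem:suboperad}, grafting is thus a bijection from $\X_m\times\X_n$ onto the set of admissible functions whose type has this bracket. So $\circ_i$ is a continuous bijection, hence a homeomorphism, from $K_m\times K_n$ onto the face where $[i,i+n-1]$ is tight. The faces of the latter are the trees $F\circ_i F'$, and the formula for types shows that their preimages are the faces $F\times F'$.
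\end{proof}

\begin{remark}
The composites which occur in the axioms are also morphisms in $\Poly$. An iterated partial composition is a homeomorphism onto a face which matches faces with faces. By the theorem, $\circ_i$ followed by $\triangle_{m+n-1}$ equals $\triangle_m\times\triangle_n$ followed by a map of this kind.
\end{remark}

\subsection{Comparison with the transition maps}
The compositions of \cite{MTTV} are defined by the formula in Point~(2) below. So Theorem~\ref{thm:operad} concerns the same operad as theirs.

\begin{proposition}\leavevmode
\begin{enumerate}
\item For weights $\omega$ and $\theta$ of the same length, there is a unique map $\tr:K_\omega\to K_\theta$ which sends each $M_\omega(t)$ to $M_\theta(t)$ and commutes with the diagonals. It is the type-preserving homeomorphism $\mu_\theta\circ\mu_\omega^{-1}$.
\item Let $\theta=(1,\ldots,n,\ldots,1)$ have length $m$, with $n$ in place $i$, and consider $\tr:K_m\to K_\theta$. Then
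\[
x\circ_i y=\Theta(\tr(x),y)\ ,\quad\text{where}\quad
\Theta(x,y)\coloneqq(x_1,\ldots,x_{i-1},y_1,\ldots,y_{n-1},x_i,\ldots,x_{m-1})\ .
\]
\end{enumerate}
\end{proposition}

\begin{proof}\leavevmode
\begin{enumerate}
\item The map $\mu_\theta\circ\mu_\omega^{-1}$ has these properties by Proposition~\ref{prop:integration}. Any map $g$ having them satisfies $g(z)_w=g(z_w)$ for all $w$, so $\gamma^{g(z)}=\gamma^z$ by \eqref{eq:rule}.
\item The definition of the vertices gives $M(s\circ_i t)=\Theta(M_\theta(s),M(t))$. Substitute $s=\gamma^x(u)$ and $t=\gamma^y(u)$, and integrate, using that $\Theta$ is linear. \qedhere
\end{enumerate}
\end{proof}

\section{The magical formula}\label{sec:magic}

\begin{theorem}[{\cite[Theorem~2]{MTTV}}]\label{thm:magic}
For every weight $\omega$ of length $n\geq2$,
\[
\im\triangle_\omega=\bigcup_{\substack{\tp F\leq\bt G\\ \dim F+\dim G=n-2}}F\times G\ .
\]
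\end{theorem}

\begin{proof}
By the proof of Proposition~\ref{prop:cellular}, the polytopes $\beta(F\times G)$ with $\tp F\leq\bt G$ subdivide $K_\omega$, and they have dimension $\dim F+\dim G$. The union of those of dimension $n-2$ is closed. It is also dense, since the finitely many others have smaller dimension than $K_\omega$. So it is all of $K_\omega$, and applying $\triangle_\omega$ gives the formula.
\end{proof}

\end{document}
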